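\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\Pp}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Asymptotics for Multiple Meixner Polynomials\\ from Their Difference Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aptekarev and Arves\'u on the $n$th-root
asymptotics of multiple Meixner polynomials of the first and second kind. The
constrained vector equilibrium problems, including the existence of the $S$-curve,
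are solved by inspecting a real rational function of degree three. The main term of
the asymptotics is then obtained from the difference equation in the variable $x$,
by one argument on the real axis that serves both kinds.
\end{abstract}

\section{Introduction}

We deal with monic polynomials $P_n$ of degree $2n$ that satisfy $n$ orthogonality
relations with respect to each of the two discrete Meixner weights
\begin{equation}\label{weights}
\rho_j(k)=\frac{(\beta_j)_k}{k!}\,c_j^k,\qquad k=0,1,2,\dots,\qquad
\beta_j>0,\quad 0<c_j<1,\quad j=1,2.
\end{equation}
The mass, the logarithmic potential and the Cauchy transform of a measure $\nu$ are
denoted by
\[
|\nu|,\qquad \Pp^\nu(z)=-\int\ln|z-y|\,d\nu(y),\qquad
\widehat\nu(z)=\int\frac{d\nu(y)}{z-y}.
\]
The growth of $P_n$ is governed by the potential of the weak limit $\lambda$ of the
scaled zero counting measures
\[
\nu_n=\frac1n\sum_{P_n(\xi)=0}\delta_{\xi/n},\qquad |\nu_n|=2.
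\]
For a single discrete weight, Rakhmanov \cite{Ra} and Dragnev and Saff \cite{DS}
described such limits by equilibrium problems with an upper constraint. For the
weights \eqref{weights}, Aptekarev and Arves\'u \cite[Theorems 3.1 and 3.2]{AA}
obtained the main term
\begin{equation}\label{main}
\frac1n\ln\left|\frac{P_n(nt)}{(2n)!}\right|=-\Pp^\lambda(t)+2-\ln4+o(1),
\qquad t\in\CC\setminus[0,e_2]
\end{equation}
(Remark~\ref{rem} compares this with the formula as printed there). Here
$\widehat\lambda=\ln\phi_0$ for a branch $\phi_0$ of an explicit cubic algebraic
function $\phi$, and $e_2$ is the largest positive branch point of $\phi$. They also
related $\lambda$ to vector equilibrium problems of Nikishin type. Our goal is a
simpler proof of all these assertions.

The proof in \cite{AA} starts from the recurrence relation in the degree. For each
kind of polynomials it forms limiting transition matrices and applies theorems of
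Poincar\'e and of Kuijlaars and Van Assche \cite{KVA}. It then uniformizes the curve
of eigenvalues, integrates over the degree, and differentiates the result to recover
$\phi$. Recurrences in the degree are treated in general in \cite{AT,VA}. Sorokin
\cite{So10,So16} studied the same polynomials by the saddle point method.

We keep the degree fixed and shift the variable. To the right of the zeros the ratio
$P_n(nt+1)/P_n(nt)$ is close to $\exp\widehat{\nu}_n(t)$, so the cubic for $\phi$ is
simply the characteristic equation of the difference equation in $x$. The ratio is
monotone, and this both selects the root $\phi_0$ and excludes zeros beyond $e_2$
(Lemma~\ref{ratio}). No transition matrices, integration over the degree or saddle
point contours are needed. In the equilibrium problem, the iterated discriminant and
the Gr\"obner basis computation of \cite{AA} are replaced by the one-line inequality
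\eqref{amgm}, and the $S$-curve is found by counting the zeros of a unimodal function.

The curves, the equilibrium problems and the parameter domain $\mathcal N$ below are
due to \cite{AA}, as is the idea of evaluating a primitive of $\ln\phi$ at the origin.
No result of that paper is used. Third order difference equations for these
polynomials were found by Lee \cite{Lee}; we derive the form that we need. Krasovsky
\cite{Kr} computed the zero density of the classical Meixner polynomials from their
difference equation, assuming this density to be piecewise smooth. For the analogous
use of differential equations see \cite{BBS}. The point $x_n^*$ in the proof of
Lemma~\ref{ratio} plays the role of the upper barrier of Batson, Spielman and
Srivastava \cite{BSS}.

In the rest of the introduction we define the polynomials and derive their difference
equations. Section~\ref{equil} constructs $\lambda$ and solves the equilibrium
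problems. Section~\ref{nroot} contains the main results, Theorems~\ref{TII}
and~\ref{TI}. The proof of \eqref{main} does not depend on
subsections~\ref{potI} and~\ref{potII}.

\subsection{Multiple orthogonal polynomials (type II)}

The multiple Meixner polynomial $P_n=M_{n,n}$ is the monic polynomial of degree $2n$
such that
\begin{equation}\label{orth}
\sum_{k=0}^\infty P_n(k)\,k^m\rho_j(k)=0,\qquad 0\le m<n,\quad j=1,2.
\end{equation}
It is of the \emph{first kind} (case I) if $\beta_1=\beta_2=\beta$ and $c_1\ne c_2$;
we then number the weights so that $c_1>c_2$. It is of the \emph{second kind}
(case II) if $c_1=c_2=c$ and $\beta_1-\beta_2\notin\mathbb Z$. We put
\[
\sigma_j=\frac1{c_j},\qquad a_j=\frac{c_j}{1-c_j},
\]
and drop the index in case II. In both cases the weights form an AT system. This gives
the only fact about $P_n$ that we quote.

\begin{theorem}[Arves\'u, Coussement and Van Assche \cite{ACV}]\label{zeros}
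The polynomial $P_n$ exists, is unique, and has all its zeros in $[0,\infty)$.
\end{theorem}

\subsection{Difference equation}

\begin{definition}
The cubic $\chi_t(\phi)=\sum_{i=0}^3p_i(t)\phi^i$, $0<t\le\infty$, is a
\emph{characteristic polynomial} of the sequence $(P_n)$ if
\begin{equation}\label{diffeq}
\sum_{i=0}^3p_{i,n}(x)P_n(x+i)=0,\qquad x>0,
\end{equation}
with coefficients such that $p_{i,n}(x)\to p_i(t)$ whenever $n\to\infty$ and
$x/n\to t$.
\end{definition}

For both kinds we obtain \eqref{diffeq} from the series
\[
F_P(\beta,u)=\sum_{k=0}^\infty P(k)\frac{(\beta)_k}{k!}u^k,\qquad |u|<1.
\]
For $x^{\underline m}=x(x-1)\cdots(x-m+1)$, differentiating the binomial series $m$
times gives
\begin{equation}\label{binom}
F_{x^{\underline m}}(\beta,u)=(\beta)_m\,u^m(1-u)^{-\beta-m}.
\end{equation}
The closed forms found below for $F_{P_n}$ are versions of the Rodrigues formulas of
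\cite{ACV}.

\subsection{Multiple Meixner polynomials (first kind)}

Let $F(u)=F_{P_n}(\beta,u)$. By \eqref{binom}, $(1-u)^{2n+\beta}F(u)$ is a polynomial
of degree at most $2n$. By \eqref{orth} it vanishes to order $n$ at $c_1$ and at
$c_2$. Hence
\[
F(u)=\mathrm{const}\cdot(u-c_1)^n(u-c_2)^n(1-u)^{-2n-\beta},
\]
and with $u=1/\phi$ we have
\[
uF'(u)=\Bigl(nR(\phi)+\frac{\beta}{\phi-1}\Bigr)F(u),\qquad
R(\phi):=\frac2{\phi-1}-\frac1{c_1\phi-1}-\frac1{c_2\phi-1}.
\]
Multiply by $q(\phi)=(\phi-1)(\phi-\sigma_1)(\phi-\sigma_2)$ and compare the
coefficients of $\phi^{-x}$. If $q_i$, $r_i$, $d_i$ are the coefficients of $\phi^i$
in the polynomials $q$, $qR$, $q/(\phi-1)$, we get
\[
\sum_{i=0}^3\frac{(x+i)q_i-nr_i-\beta d_i}{x}\,\frac{(x+\beta)_i}{(x+1)_i}\,P_n(x+i)=0
\]
for $x=1,2,\dots$, and so for all $x>0$, because the left side is rational in $x$.
Thus $(P_n)$ has the characteristic polynomial
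\begin{equation}\label{chiI}
\chi_t(\phi)=q(\phi)\bigl(1-R(\phi)/t\bigr).
\end{equation}
The equation $\chi_z(\phi)=0$ is the curve $z=R(\phi)$ of \cite{AA}.

\subsection{Multiple Meixner polynomials (second kind)}

Now fix $u=c$ and let $\beta$ vary. By \eqref{binom}, the map
$TP(\beta)=(1-c)^\beta F_P(\beta,c)$ sends $x^{\underline m}$ to $a^m(\beta)_m$, so it
is a degree preserving bijection of polynomials. Since
$(\beta_j+m)_k=(\beta_j)_k(\beta_j+k)_m/(\beta_j)_m$, the relations \eqref{orth} show
that the $2n$ zeros of $Q=TP_n$ are $\beta_j+m$, where $0\le m<n$ and $j=1,2$.
Therefore
\[
(\beta-\beta_1)(\beta-\beta_2)\,Q(\beta-1)=(\beta-\beta_1-n)(\beta-\beta_2-n)\,Q(\beta).
\]
Consider the operators
\[
BP(x)=x\bigl(\sigma P(x-1)-P(x)\bigr),\qquad DP(x)=a\bigl(\sigma P(x)-P(x+1)\bigr).
\]
From $Bx^{\underline m}=a^{-1}x^{\underline{m+1}}-mx^{\underline m}$ and
$Dx^{\underline m}=x^{\underline m}-amx^{\underline{m-1}}$ we see that $T$ turns $B$
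into multiplication by $\beta$, and $D$ into the shift $\beta\mapsto\beta-1$. Hence
\[
(B-\beta_1)(B-\beta_2)DP_n=(B-\beta_1-n)(B-\beta_2-n)P_n .
\]
This identity connects $P_n(x-2),\dots,P_n(x+1)$. Divide it by $x^2$ and write $\phi$
for the shift $x\mapsto x+1$. As $x/n\to t$, the factors $(B-\beta_j)/x$,
$(B-\beta_j-n)/x$ and $D$ become $\sigma/\phi-1$, $\sigma/\phi-1-1/t$ and
$a(\sigma-\phi)$, and bounded shifts of $x$ do not change these limits. Replacing $x$
by $x+2$ we obtain \eqref{diffeq} with
\begin{equation}\label{chiII}
\chi_t(\phi)=a(\sigma-\phi)^3-(\sigma-\phi-\phi/t)^2 .
\end{equation}
After division by $-a$, the equation $\chi_z(\phi)=0$ takes the form given in
\cite{AA}:
\[
\phi^3-\frac{(2z^2-2z-1)\sigma+(z+1)^2}{z^2}\,\phi^2
+\sigma\,\frac{(z-2)\sigma+2(z+1)}{z}\,\phi-\sigma^2=0 .
\]
Note that for both kinds the roots of $\chi_\infty$ are $1,\sigma_1,\sigma_2$.

\section{Equilibrium relations and algebraic functions}\label{equil}

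Let $\CC_\pm$ be the open upper and lower half-planes, $l_\pm$ the Lebesgue measure on
the half-line $\RR_\pm$, and $\ln$ the principal branch. The problems posed in
\cite{AA} ask for positive measures with $|\lambda|=2$ and $|\mu|=1$, and for constants
$\kappa_1,\kappa_2$, subject to conditions on
\[
W_1=2\Pp^\lambda-\Pp^\mu+(\ln\sigma_1)\R z,\qquad
W_2=2\Pp^\mu-\Pp^\lambda+\Bigl(\ln\frac{\sigma_2}{\sigma_1}\Bigr)\R z .
\]
The first condition is common to both kinds:
\begin{equation}\label{E1}
\lambda\le l_+,\qquad W_1\le\kappa_1\ \text{ on }\supp\lambda,\qquad
W_1\ge\kappa_1\ \text{ on }\supp(l_+-\lambda).
\end{equation}
In case I the support of $\mu$ is an analytic arc $\gamma$ of a contour $\Gamma$ that
comes from $+\infty$ in $\CC_+$, goes around $\RR_+$ and returns in $\CC_-$. (The
numbering $c_1>c_2$ makes the field in $W_2$ grow along $\Gamma$.) The requirements,
the last of which is the $S$-property, are
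\begin{equation}\label{E2I}
W_2=\kappa_2\ \text{ on }\gamma,\qquad W_2\ge\kappa_2\ \text{ on }\Gamma,\qquad
\frac{\partial W_2}{\partial n_+}=\frac{\partial W_2}{\partial n_-}\ \text{ on }\gamma .
\end{equation}
In case II the requirements are
\begin{equation}\label{E2II}
\mu\le l_-,\qquad W_2\le\kappa_2\ \text{ on }\supp\mu,\qquad
W_2\ge\kappa_2\ \text{ on }\supp(l_--\mu).
\end{equation}

We work with measures of finite energy that integrate $\ln(1+|z|)$. In this class a
solution is unique (for a given $\Gamma$ in case I), by the usual convexity argument.
Indeed, let $(\delta_1,\delta_2)=(\lambda-\tilde\lambda,\mu-\tilde\mu)$ be the
difference of two solutions. The conditions give
$(W_j-\kappa_j)\delta_j\le0\le(\widetilde W_j-\tilde\kappa_j)\delta_j$, so the energies
$I(\delta)=\int\Pp^\delta d\delta$ satisfy
\[
I(\delta_1)+I(\delta_2)+I(\delta_1-\delta_2)=\sum_j\int(W_j-\widetilde W_j)\,d\delta_j\le0.
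\]
But $I(\delta)>0$ for every nonzero difference $\delta$ of two measures of this class
with equal masses \cite{CKL}.

To construct the measures we use the Nevanlinna representation and the Stieltjes
inversion formula \cite[Chapter~3]{Ak} in the following form. If
$\psi:\CC_+\to\CC_-$ is holomorphic and $\psi(z)=1+M/z+o(1/z)$ as $z\to i\infty$, then
$-\pi<\Ima\ln\psi<0$, and therefore
\begin{equation}\label{nev}
\ln\psi=\widehat\nu,\qquad |\nu|=M,\qquad
d\nu(x)=\frac1\pi\,|\arg\psi(x+i0)|\,dx\le dx\quad\text{on }\RR .
\end{equation}

\subsection{The algebraic curves and the measure $\lambda$}\label{curves}

Both curves have a parametrization $z=Z(s)$, $\phi=\Phi(s)$ with $Z$ of degree three:
\begin{align*}
\text{I:}\quad&\Phi(s)=1+\frac1s,&
Z(s)&=\sum_{j=1}^2\frac{s(s+1)}{s-a_j}=2s+2+a_1+a_2+\sum_{j=1}^2\frac{a_j(a_j+1)}{s-a_j};\\
\text{II:}\quad&\Phi(s)=\frac{b^2-s^2}{a},&
Z(s)&=\Bigl(\frac{b^2}{s^2}-1\Bigr)\frac1{1-s},\qquad b=\sqrt{1+a}.
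\end{align*}
In case I we have $Z=R\circ\Phi$. In case II we have
$a^2\chi_z(\Phi(s))=-\omega(s)\omega(-s)$, where the zeros of
$\omega(s)=s^3-s^2+(b^2-s^2)/z$ are the solutions of $Z(s)=z$. So in both cases the
three solutions $s_0,s_1,s_2$ of $Z(s)=z$ give the three roots $\phi_j=\Phi(s_j)$ of
$\chi_z$. By Vieta's formula,
\begin{equation}\label{vieta}
\phi_0\phi_1\phi_2=\sigma_1\sigma_2 .
\end{equation}

\emph{The upper half-plane.} For $z\in\CC_+$ no solution lies on $\RR\cup\{\infty\}$.
In case II none lies on the positive imaginary axis either, since $\Ima Z<0$ there.
The position of the solutions for all $z\in\CC_+$ can thus be read off as
$z\to i\infty$.
\begin{itemize}
\item[I:] The solution $s_0\sim z/2$ lies in $\CC_+$. The other two, which tend to
$a_1$ and $a_2$, lie in $\CC_-$.
\item[II:] The solution $s_0=1-a/z+\cdots$ lies in the first quadrant,
$s_2\sim-b/\sqrt z$ in the second quadrant, and $s_1\sim b/\sqrt z$ in $\CC_-$.
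\end{itemize}
In both cases $\phi_0:\CC_+\to\CC_-$ is holomorphic and $\phi_0=1+2/z+O(z^{-2})$. We
\emph{define} $\lambda$ by \eqref{nev} with $\psi=\phi_0$.

\emph{The real axis.} For real $x$ we mean by $s_0(x)$ the limit from $\CC_+$. A real
solution at which $Z'>0$ moves into $\CC_+$ together with $z$, and this will identify
$s_0(x)$. The zeros and poles of $Z$ divide $\RR$ into five intervals:
\[
\begin{array}{c|c|c|l|l}
 &\text{I}&\text{II}&\text{behavior of }Z&\text{range of }\Phi\\ \hline
J_0&(-\infty,-1)&(1,b)&\text{from $-\infty$ to $0$, with }Z'>0&(0,1)\\
J_1&(-1,0)&(b,\infty)&\text{positive, $0$ at both ends}&(-\infty,0)\\
J_2&(a_1,\infty)&(0,1)&\text{positive, $+\infty$ at both ends}&(1,\sigma_1)\\
J_3&(a_2,a_1)& &\text{from $+\infty$ to $-\infty$}&(\sigma_1,\sigma_2)\\
 & &(-b,0)&\text{from $0$ to $+\infty$, with }Z'>0&(0,\sigma)\\
J_4&(0,a_2)& &\text{negative, from $0$ to $-\infty$}&(\sigma_2,\infty)\\
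 & &(-\infty,-b)&\text{negative, $0$ at both ends}&(-\infty,0)
\end{array}
\]
The signs of $Z'$ follow in case I from the concavity of $Z$ on $(-\infty,a_2)$, and in
case II from the monotonicity of its two factors. The function $\Phi$ decreases on
$J_1$ and on $J_2$. Put
\[
e_1=\max_{J_1}Z,\qquad e_2=\min_{J_2}Z=Z(s_*),\qquad \phi_*=\Phi(s_*)\in(1,\sigma_1).
\]
No value has more than three preimages, counted with multiplicity, so $0<e_1<e_2$.

For $x<0$ we have $s_0\in J_0$, so $\phi_0>0$. For $0<x<e_1$ there is one solution in
$J_3$, which we call $s_2$, and there are two simple ones in $J_1$. At the left one
$Z'>0$, so they are $s_0<s_1$, and
\begin{equation}\label{sat}
\phi_1<\phi_0<0,\qquad 0<x<e_1 .
\end{equation}
For $x>e_2$ we find in the same way $s_2\in J_3$, and $s_1<s_*<s_0$ in $J_2$. Moreover
$\phi_2>\phi_1$. In case I this is seen in the table. In case II we have
$Z(-s_1)<Z(s_1)=x$, which gives $-s_1<s_2<0$. Hence
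\begin{equation}\label{sep}
1<\phi_0<\phi_*<\phi_1<\phi_2,\qquad x>e_2 .
\end{equation}
In particular $\phi$ has no branch point in $(e_2,\infty)$, while $e_2$ is one, because
$Z'(s_*)=0\ne\Phi'(s_*)$. Inserting the signs of $\phi_0$ in \eqref{nev}, we arrive at
the following lemma, valid for all values of the parameters.

\begin{lemma}\label{lam}
The measure $\lambda$ has mass $2$, is supported in $[0,e_2]$, satisfies
$\lambda\le l_+$, and has density $1$ on $[0,e_1]$. The branch
$\phi_0=1+2/z+\cdots$ is holomorphic in $\CC\setminus[0,e_2]$, where
$\widehat\lambda=\ln\phi_0$. The point $e_2$ is the largest positive branch point
of~$\phi$.
\end{lemma}

The first equilibrium condition can now be checked for both kinds at once.

\begin{lemma}\label{first}
Suppose that $Z'\ne0$ on $J_3$, and for $x>0$ let $s_2(x)$ be the solution in $J_3$.
Then $\phi_1=\overline{\phi_0}$ on $(e_1,e_2)$. If, moreover, $\mu$ has a continuous
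potential, its support avoids $(0,\infty)$, and $\widehat\mu=-\ln(c_2\phi_2)$ on
$(0,\infty)$, then \eqref{E1} holds.
\end{lemma}

\begin{proof}
For $e_1<x<e_2$ the table shows that the simple solution $s_2$ is the only real one.
So the other two are conjugate. The potential $\Pp^\lambda$ is continuous, and its
derivative $\partial_x\Pp^\lambda=-\ln|\phi_0|$ extends continuously from $\CC_+$ to
$\RR\setminus\{0\}$. By \eqref{vieta},
\[
W_1'(x)=-2\ln|\phi_0|-\ln(c_2\phi_2)+\ln\sigma_1=\ln|\phi_1/\phi_0|,\qquad x>0 .
\]
Thus $W_1$ equals a constant $\kappa_1$ on $[e_1,e_2]$, and by \eqref{sat} and
\eqref{sep} it is nondecreasing on $\RR_+$. Since $\supp\lambda\subset[0,e_2]$ and
$\supp(l_+-\lambda)\subset[e_1,\infty)$, this gives \eqref{E1}.
\end{proof}

\subsection{Solution of the potential problem (first kind)}\label{potI}

The inequalities that define the domain $\mathcal N$ in \cite{AA} are
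\[
\frac{c_2(1-\sqrt2)}{2c_2-1-\sqrt2}<c_1<\frac{c_2(1+\sqrt2)}{2c_2-1+\sqrt2}.
\]
They say that $3-2\sqrt2<a_1/a_2<3+2\sqrt2$, that is,
\begin{equation}\label{N}
(a_1-a_2)^2<4a_1a_2 .
\end{equation}
We assume this throughout the subsection.

\medskip
1) \emph{The complex branch point.} For $s\in J_3$ the inequality between the
arithmetic and geometric means gives
\begin{equation}\label{amgm}
2-Z'(s)=\sum_{j=1}^2\frac{a_j(a_j+1)}{(s-a_j)^2}>\frac{2a_1a_2}{(a_1-s)(s-a_2)}
\ge\frac{8a_1a_2}{(a_1-a_2)^2}>2 .
\end{equation}
So $Z'<0$ on $J_3$. On each of the half-lines $s<a_2$ and $s>a_1$ we have $Z''\ne0$,
and $Z'$ has exactly one zero. As $Z'$ has four zeros in all, it has exactly one in
$\CC_-$, and this zero is simple. Let $e$ be its image under $Z$. All points near $e$
have two preimages in $\CC_-$, whereas the points of $\CC_-$ have only one, by
conjugating the description in subsection~\ref{curves}. Hence $e\in\CC_+$. The two
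solutions $s_1,s_2\in\CC_-$ are distinct for $z\in\CC_+\setminus\{e\}$, and a loop
around $e$ interchanges them.

\medskip
2) \emph{A level set.} The function
\[
G(s)=Z(s)\ln\Phi(s)+\ln(s-a_1)+\ln(s-a_2),\qquad s\in\CC_-,
\]
satisfies $G'=Z'\ln\Phi$. Since $Z(0)=Z(-1)=0$, it extends continuously to
$\RR\setminus\{a_1,a_2\}$. Put
\[
H(z)=G(s_2)-G(s_1),\qquad\text{so that}\qquad H'=\ln\phi_2-\ln\phi_1 .
\]
This defines $H$ up to sign. The function $|\R H|$ is single-valued, subharmonic in
$\CC_+$ and continuous up to $\RR$. Let $L$ be its zero set in $\CC_+\cup\RR$.

In $\CC_+\setminus\{e\}$ we have $H'\ne0$, so $L$ is locally an analytic arc. At $e$
the function $H^2$ has a triple zero, so three arcs of $L$ start there. Near infinity
$\phi_j=\sigma_j(1-1/z+\cdots)$ is holomorphic for $j=1,2$, and
\begin{equation}\label{Hinf}
H'(z)=\ln(\sigma_2/\sigma_1)+O(z^{-2}).
\end{equation}
Thus $H$ is conformal at infinity. Exactly one arc of $L$ goes to infinity, and it has
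a vertical asymptote.

\medskip
3) \emph{The real points of $L$.} For real $x$ let $m(x)$ be the solution in $J_3$, and
let $p(x)\ne m(x)$ be the solution that remains besides $s_0(x)$ and $m(x)$. Then
$|\R H|=|g|$ on $\RR$, where
\[
g=\R\bigl(G(p)-G(m)\bigr),\qquad g'=\ln|\Phi(p)|-\ln\Phi(m)\quad(x\ne0).
\]
For $x<0$ we have $p\in J_4$, so $g'>0$. For $x>e_2$ we have $p\in J_2$, so $g'<0$. On
$(0,e_2)$ the function $g'$ is strictly decreasing. Indeed, $\Phi(m)$ increases, because
$m$ decreases. On the other hand $|\Phi(p)|$ decreases: on $(0,e_1)$ because $p$
decreases in $(-1,0)$, and on $(e_1,e_2)$ because
$|\Phi(p)|^2=\sigma_1\sigma_2/\Phi(m)$ by Lemma~\ref{first} and \eqref{vieta}.

So $g$ first increases and then decreases, and by \eqref{Hinf} it tends to $-\infty$ at
both ends of $\RR$. At $x=0$ we have $p=0$ and $m=(a_1+a_2)/2$, so \eqref{N} gives
\[
g(0)=\ln\frac{4a_1a_2}{(a_1-a_2)^2}>0 .
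\]
Hence $L$ meets $\RR$ in exactly two points $x_-<0<x_+$.

\medskip
4) \emph{The arc $\gamma$.} Follow one of the three arcs from $e$. It eventually leaves
every compact subset of $\CC_+\setminus\{e\}$. Its limit set is connected and contained
in $\{e,x_-,x_+,\infty\}$, so it ends at one of these points. By the maximum principle
$L$ contains no Jordan curve. Therefore no arc returns to $e$, and no two end at the
same real point. At most one ends at $\infty$. It follows that the three arcs end at
$x_-$, $x_+$ and $\infty$, one at each.

Let $\gamma$ be the closed arc from $e$ to $x_-$ together with its mirror image in
$\RR$. It does not meet $\RR_+$. It is analytic at $x_-$ too, since $g$ extends near
$x_-$ to a harmonic function that is even in $\Ima z$, equals $\pm\R H$ in $\CC_+$, and
has $g'(x_-)\ne0$.

\medskip
5) \emph{The measure $\mu$.} In the simply connected domain
$\Omega=\CC_+\setminus\gamma$ we fix single-valued $s_1,s_2$, and hence $H$, by
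requiring $s_j\to a_j$ at infinity. Crossing $\gamma$ interchanges $s_1$ and $s_2$.
Since $p\ne m$, $m(+\infty)=a_2$ and $m(-\infty)=a_1$, the boundary value of $s_2$ is
$m$ on $(x_-,\infty)$ and $p$ on $(-\infty,x_-)$. On both half-lines $\phi_2>0$. By
reflection, $-\ln(c_2\phi_2)$ extends to a bounded holomorphic function in
$\CC\setminus\gamma$, equal to $1/z+O(z^{-2})$ at infinity. By Cauchy's formula it is
the Cauchy transform of a complex measure $\mu$ on $\gamma$ with $\mu(\gamma)=1$. On the
upper half of $\gamma$,
\[
d\mu=\frac1{2\pi i}\bigl(\ln\phi_{2,+}-\ln\phi_{2,-}\bigr)\,dz=\frac1{2\pi i}\,dH_+ .
\]
This is real because $\R H=0$ on $\gamma$, and it has constant sign because $H'\ne0$
away from $e$. The lower half carries the mirror image. Since $\mu(\gamma)=1$, the
measure $\mu$ is positive, with support $\gamma$ and bounded density. Lemma~\ref{first}
now gives \eqref{E1}.

\medskip
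6) \emph{The conditions on $W_2$.} The identity
$\sum_j\ln\phi_j=\ln(\sigma_1\sigma_2)$ holds near infinity and hence in $\Omega$.
Therefore
\[
2\,\partial_zW_2=-2\widehat\mu+\widehat\lambda+\ln(\sigma_2/\sigma_1)
=\ln\phi_2-\ln\phi_1=H',
\]
so $W_2=\R H+\kappa_2$ in $\Omega$ for a constant $\kappa_2$. Also $W_2$ is continuous
and $W_2(\bar z)=W_2(z)$. Thus $W_2=\kappa_2$ on $\gamma$. The harmonic continuation of
$W_2-\kappa_2$ across $\gamma$ is $\kappa_2-W_2$, which is the $S$-property. To obtain
$\Gamma$, prolong $\gamma$ from $e$ along the unbounded arc of $L$ up to a large
height, then along a horizontal ray to the right, and do the same symmetrically in
$\CC_-$. On the arc $W_2=\kappa_2$, and along the ray $W_2$ increases by \eqref{Hinf}.
This establishes \eqref{E2I} and completes the proof of the following statement.

\begin{proposition}\label{PI}
In case I with $(c_1,c_2)\in\mathcal N$, the measure $\lambda$ of Lemma~\ref{lam},
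together with $\mu$, $\gamma$ and $\Gamma$ constructed above, solves the problem
\eqref{E1}, \eqref{E2I}.
\end{proposition}

\subsection{Solution of the potential problem (second kind)}\label{potII}

For $z\in\CC_+$ the solution $s_2$ lies in the second quadrant. Hence
\[
\psi=\frac1{c\,\phi_2}=\frac1{1-s_2^2/b^2}=1+\frac1z+O(|z|^{-3/2})
\]
maps $\CC_+$ into $\CC_-$. Formula \eqref{nev} defines a measure $\mu$ of mass $1$ with
$\widehat\mu=-\ln(c\phi_2)$. Its density is at most $1$ and is $O(|x|^{-3/2})$ at
infinity, so its potential is continuous. For $x>0$ we have $s_2\in J_3$ and
$\phi_2>0$. Thus $\mu\le l_-$, and Lemma~\ref{first} gives \eqref{E1}.

Let $e_-=\min_{J_4}Z<0$. For $x<e_-$ the simple solution $s_0$ is the only real one, so
$\phi_1=\overline{\phi_2}$. For $e_-<x<0$ there are two solutions in $J_4$, and $Z'>0$
at the right one. So $s_1<s_2<-b$ and $\phi_1<\phi_2<0$. In particular $\mu$ has
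density $1$ on $[e_-,0]$. By \eqref{vieta},
\[
W_2'(x)=2\ln|c\phi_2|+\ln\phi_0=\ln|\phi_2/\phi_1|,\qquad x<0 .
\]
Hence $W_2$ decreases on $[e_-,0]$ and equals a constant $\kappa_2$ on
$(-\infty,e_-]$, which contains $\supp(l_--\mu)$. This gives \eqref{E2II}, and we have
the following result.

\begin{proposition}\label{PII}
In case II, the measure $\lambda$ of Lemma~\ref{lam}, together with $\mu$ constructed
above, solves the problem \eqref{E1}, \eqref{E2II}.
\end{proposition}

\section{$n$th-root asymptotics from the difference equation}\label{nroot}

We return to the polynomials, of either kind and with arbitrary admissible parameters.
There are two steps. We first find the limit of the ratio
\[
r_n(x)=\frac{P_n(x+1)}{P_n(x)}=\prod_{P_n(\xi)=0}\Bigl(1+\frac1{x-\xi}\Bigr)
\]
to the right of the largest zero $\xi_n$ of $P_n$, and then take logarithms.

\begin{lemma}\label{ratio}
We have $\limsup\xi_n/n\le e_2$, and $r_n(nt)\to\phi_0(t)$ for every $t>e_2$.
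\end{lemma}

\begin{proof}
The zeros are real by Theorem~\ref{zeros}, so $r_n$ decreases from $\infty$ to $1$ on
$(\xi_n,\infty)$. Let $x_n^*>\xi_n$ be the point where $r_n=\phi_*$. We claim that,
along any subsequence,
\begin{equation}\label{claim}
x_n\ge x_n^*\quad\text{and}\quad x_n/n\to t\in(e_2,\infty]
\qquad\text{imply}\qquad r_n(x_n)\to\phi_0(t),
\end{equation}
where $\phi_0(\infty)=1$.

Indeed, $1\le P_n(x_n+k)/P_n(x_n)\le\phi_*^k$ for $k=0,1,2,\dots$. So every subsequence
has a further subsequence along which all these quotients converge, say to
$f_k\in[1,\phi_*^k]$. By \eqref{diffeq} at the points $x_n+k$, the sequence $(f_k)$
solves the recurrence with constant coefficients whose characteristic polynomial is
$\chi_t$. Thus $f_k$ is a combination of the powers $\phi_j(t)^k$, with a factor $k$
allowed at a double root. The two roots other than $\phi_0(t)$ exceed $\phi_*$. For
finite $t$ this is \eqref{sep}, and for $t=\infty$ they are $\sigma_1$ and $\sigma_2$.
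The bound on $f_k$ excludes them. As $f_0=1$, we get $f_k=\phi_0(t)^k$, and $k=1$ gives
\eqref{claim}.

If $\limsup x_n^*/n>e_2$, then \eqref{claim} with $x_n=x_n^*$ gives $\phi_*=\phi_0(t)$
for some $t\in(e_2,\infty]$, whereas $\phi_0(t)<\phi_*$. Hence
$\limsup x_n^*/n\le e_2$. This proves the first assertion. It also allows us to take
$x_n=nt$ in \eqref{claim}, which proves the second.
\end{proof}

\begin{lemma}\label{root}
The measures $\nu_n$ converge weakly to $\lambda$. Formula \eqref{main} holds uniformly
on every closed set $K\subset\CC$ disjoint from $[0,e_2]$. It also holds in $L^1$, with
respect to area, on every compact subset of $\CC$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, Theorem~\ref{zeros} and Lemma~\ref{ratio} show that $\nu_n$ is
supported in $[0,e_2+\varepsilon]$ for large $n$. If $\nu$ is a weak limit of a
subsequence, then along it, for $t>e_2$,
\[
\widehat\nu(t)=\lim\int n\ln\Bigl(1+\frac1{n(t-y)}\Bigr)d\nu_n(y)
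=\lim\ln r_n(nt)=\ln\phi_0(t)=\widehat\lambda(t).
\]
So $\nu$ and $\lambda$ have the same moments and coincide. Hence $\nu_n\to\lambda$.
Next,
\[
\frac1n\ln\left|\frac{P_n(nt)}{(2n)!}\right|=-\Pp^{\nu_n}(t)+\frac1n\ln\frac{n^{2n}}{(2n)!},
\]
and the last term tends to $2-\ln4$ by Stirling's formula. For small $\varepsilon$ the
functions $y\mapsto\ln|1-y/t|$, $t\in K$, are uniformly bounded and equicontinuous on
$[0,e_2+\varepsilon]$. Since $|\nu_n|=|\lambda|$, it follows that
$\Pp^{\nu_n}-\Pp^\lambda\to0$ uniformly on $K$. The last assertion follows from weak
convergence as well, because $y\mapsto\ln|\cdot-y|$ is continuous with values in $L^1$
of any compact set.
\end{proof}

\subsection{Asymptotics for the polynomials of the second kind}

\begin{theorem}\label{TII}
Let $0<c<1$, $\beta_1,\beta_2>0$ and $\beta_1-\beta_2\notin\mathbb Z$. Let $\phi(z)$ be
the algebraic function defined by $\chi_z(\phi)=0$ with $\chi$ from \eqref{chiII}, and
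let $e_2$ be its largest positive branch point. Then
\[
\frac1n\ln\left|\frac{M_{n,n}^{\beta_1,\beta_2;c}(x)}{(2n)!}\right|
=-\Pp^\lambda\Bigl(\frac xn\Bigr)+2-\ln4+o(1),
\]
uniformly for $x/n$ in any closed subset of $\CC$ disjoint from $[0,e_2]$. Here
$\lambda$ is the first component of the solution of the equilibrium problem \eqref{E1},
\eqref{E2II}. Its Cauchy transform in $\CC\setminus[0,e_2]$ is $\ln\phi_0$, where
$\phi_0$ is the branch with $\phi_0(z)=1+2/z+\cdots$ at infinity.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lam} and~\ref{root} with Proposition~\ref{PII}.
\end{proof}

\subsection{Asymptotics for the polynomials of the first kind}

\begin{theorem}\label{TI}
Let $\beta>0$ and $0<c_2<c_1<1$. Let $\phi(z)$ be the algebraic function defined by
\[
z=\frac2{\phi-1}-\frac1{c_1\phi-1}-\frac1{c_2\phi-1},
\]
let $e_2$ be its largest positive branch point, and let $\phi_0$ be the branch with
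$\phi_0(z)=1+2/z+\cdots$ at infinity. Then $\ln\phi_0$ is the Cauchy transform of a
positive measure $\lambda$ on $[0,e_2]$, and
\[
\frac1n\ln\left|\frac{M_{n,n}^{\beta;c_1,c_2}(x)}{(2n)!}\right|
=-\Pp^\lambda\Bigl(\frac xn\Bigr)+2-\ln4+o(1),
\]
uniformly for $x/n$ in any closed subset of $\CC$ disjoint from $[0,e_2]$. If
$(c_1,c_2)\in\mathcal N$, then $\lambda$ is the first component of the solution of the
equilibrium problem \eqref{E1}, \eqref{E2I}.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lam} and~\ref{root} with Proposition~\ref{PI}.
\end{proof}

\begin{remark}\label{rem}
In the arXiv version of \cite{AA} the right side of both formulas is printed as
$\Pp^\lambda(n/x)+o(1)$, for $n/x$ in a compact subset of $\CC$. This cannot be read
literally. The left side is $-\infty$ at the zeros. For large $n$ and large $x/n$ it is
close to $2\ln|x/n|+2-\ln4$, because the polynomial is monic, and this fixes the sign,
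the argument and the constant. The proof in \cite{AA} works with $t=x/n$ and identifies
the limit by its derivative $\ln\phi_0(t)$ on $\CC\setminus[0,e_2]$. That is the
statement proved here.
\end{remark}

\section{Conclusions and future directions}

The asymptotics of both families follow from three facts: the zeros are real and
nonnegative, there is a difference equation in $x$, and a fixed number $\phi_*$
separates $\phi_0(t)$ from the other characteristic roots for $t>e_2$. The proof also
shows that $\xi_n/n\to e_2$, since the branch point $e_2$ of $\phi_0$ must belong to
$\supp\lambda$.

The order of the difference equation plays no role in Lemma~\ref{ratio}. For more than
two weights, or for other rays of multi-indices, the point to verify would be the
separation \eqref{sep}. As in the theorems of \cite{AA}, we give no equilibrium
description for the first kind when the parameters lie outside $\mathcal N$.

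\end{document}
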